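# Coded Caching for a Large Number of Users via a Symmetric Mask

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server holding $N$ files is connected by a broadcast link to $K>N$ users, each with a cache of $M$ files. Mohammadi Amiri, Yang and Gündüz proved that their group-based centralized (GBC) scheme attains the delivery rate $N-N(N+1)/(2K)$ at $M=N/K$. A short proof of this theorem is given. The server arranges the database as an array and masks it with the columns of a symmetric matrix. The cache of a user reveals one column of this matrix, which by symmetry is the row that masks its requested file. Any symmetric matrix will do, so the server picks one that cancels a triangle of $N(N+1)/2$ subfiles. The proof needs neither the exchanges between groups of the original argument nor the redundancy lemma of Yu, Maddah-Ali and Avestimehr. It covers every demand vector, applies to the GBC transmissions themselves, and carries over to the decentralized setting.

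## I. Introduction

Coded caching uses storage at the receivers to shorten a later broadcast. In the model of Maddah-Ali and Niesen [1], the caches are filled in a *placement phase*, before the requests are known. In the *delivery phase*, one common message must let every user recover the file it asks for. The length of this message, measured in files, is the *delivery rate*.

Suppose that $K>N$ and $M=N/K$, so that the caches together hold one copy of the database. The scheme of [1], called MAN below, has rate
$$\min\left\{\frac{K-1}{2},\;N-\frac NK\right\}.$$
Wan, Tuninetti and Piantanida [2] used repeated requests to lower the second term to $N-(2N-1)/K$. The main theorem of Mohammadi Amiri, Yang and Gündüz [3, Theorem 1] is that their GBC scheme attains
$$R^{\rm C}_{\rm GBC}\left(\frac NK\right)=N-\frac{N(N+1)}{2K}.\tag{1}$$
Their proof groups the users by request, and follows chains of XORs within each group and between each pair of groups. They also build from it a group-based decentralized (GBD) scheme, which uses the random placement of [4].

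Yu, Maddah-Ali and Avestimehr (YMA) [5] later found the optimal rate under uncoded placement for all cache sizes. They omit some MAN packets and prove a lemma that reconstructs them. Specialized to $M=N/K$, this is the simplest earlier proof of (1) that we know. The reconstruction was extended to requests for linear combinations of files in [6], [7]. The rate (1) is also one of the points attained by Gómez-Vilardebó [8], and Tuninetti [9] recently showed it to be optimal among row-wise placements, coded or not.

The contributions of this paper are the following.

1) We prove (1) with a decoding rule that is the same for all users and follows from the single equality $S_{a,b}=S_{b,a}$. The term $N(N+1)/2$ appears as the number of free entries of a symmetric matrix $S$.

2) We recover two consequences drawn in [3]: the comparison with memory-sharing between earlier schemes, now reduced to one identity, and the GBD rate.

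None of these rates is new. The placement is that of [1], and choosing one representative per requested file is the leader idea of [5]. Reading a column of a symmetric matrix as a row is the device behind Blom's key distribution [10] and product-matrix regenerating codes [11]. We have not seen it used to prove (1).

Section II recalls the model and the earlier arguments. Sections III and IV treat centralized and decentralized caching, and Section V concludes. The main theorem is proved in Appendix A, which relies on no earlier result.

*Notations:* We write $[a:b]=\{a,\ldots,b\}$, and $\oplus$ for bitwise XOR. The entries of an array are binary strings of a common length. A square array $S$ is *symmetric* if $S_{a,b}=S_{b,a}$ for all $a,b$.

## II. System Model and Previous Results

The files $W_1,\ldots,W_N$ are independent uniform strings of $F$ bits. User $U_k$, $k\in[1:K]$, stores a function $Z_k$ of the files, of at most $MF$ bits, and afterwards requests $W_{d_k}$. As in [3], the demand vector $d=(d_1,\ldots,d_K)$ is available to the server and to all decoders.

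**Definition.** A rate $R$ is *achievable* if, for every $\varepsilon>0$ and some $F$, there is a placement with the following property. For every $d$, a broadcast of at most $RF$ bits lets all users recover their files with probability at least $1-\varepsilon$. In the decentralized setting, an overhead of $o(F)$ bits as $F\to\infty$ is neglected, as in [3], [4].

For $M=N/K$, take $F$ divisible by $K$, cut each $W_i$ into equal subfiles $W_{i,1},\ldots,W_{i,K}$, and set
$$Z_k=(W_{1,k},\ldots,W_{N,k}).\tag{2}$$
Thus, in the array $W=(W_{i,j})$, user $U_k$ knows column $k$ and wants row $d_k$.

Let $n\le N$ be the number of distinct requests. Relabel the files, and the users together with their columns, so that
$$d_j=j\qquad\text{for } j\in[1:n].\tag{3}$$
This relabeling depends only on $d$. Unrequested files play no further part, so from now on $W$ has $n$ rows. The two earlier delivery schemes of interest are as follows.

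**GBC delivery [3].** List the members of each group $G_i=\{k:d_k=i\}$, $i\in[1:n]$, in some order, and let $s_i$ be the last one. The packets of [3, Algorithm 1] are

- (a) $W_{i,k}\oplus W_{i,k'}$, for each $i\in[1:n]$ and each two consecutive members $k,k'$ of any group;
- (b) $W_{i,s_l}\oplus W_{l,s_i}$, for $1\le i<l\le n$.

**YMA delivery [5].** Of the MAN packets $Y_{k,j}=W_{d_k,j}\oplus W_{d_j,k}$, only those involving a *leader* $U_1,\ldots,U_n$ are sent. The leaders decode as in [1]. The other users first rebuild the omitted packets by [5, Lemma 1], which at this cache size amounts to
$$Y_{k,j}=Y_{d_k,j}\oplus Y_{d_j,k}\oplus Y_{d_k,d_j}.\tag{4}$$

## III. Centralized Coded Caching

We begin with a small case.

**Example 1.** Let $K=5$, let the files be $A,B,C$, and let $d=(1,2,3,1,2)$. The server reflects the lower left triangle of $W$ to form
$$S=\begin{pmatrix}A_1&B_1&C_1\\ B_1&B_2&C_2\\ C_1&C_2&C_3\end{pmatrix}.$$
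Adding column $d_j$ of $S$ to column $j$ of $W$, for each $j$, gives
$$X=\begin{pmatrix}
0&A_2\oplus B_1&A_3\oplus C_1&A_4\oplus A_1&A_5\oplus B_1\\
0&0&B_3\oplus C_2&B_4\oplus B_1&B_5\oplus B_2\\
0&0&0&C_4\oplus C_1&C_5\oplus C_2
\end{pmatrix}.$$
The nine entries outside the zero triangle are sent, for a rate of $9/5$, as in (1). User $U_5$ wants $B$ and holds $A_5,B_5,C_5$. From the last column it learns $B_1,B_2,C_2$, the second column of $S$. This is also the second row of $S$, so $U_5$ can unmask the second row of $X$ and read $B$. ∎

### A. Delivery by a Symmetric Mask

The general scheme uses the placement (2) and the labeling (3).

> **Algorithm 1: Masked Delivery**
>
> 1. Set $S_{i,j}=S_{j,i}=W_{i,j}$ for $1\le j\le i\le n$.
> 2. Broadcast $X_{i,j}=W_{i,j}\oplus S_{i,d_j}$ for $i\in[1:n]$ and $j\in[i+1:K]$.

The symmetry of $S$ is all that decoding requires. The particular entries chosen in step 1 serve only to shorten the message.

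### B. Delivery Rate Analysis

The following statement contains [3, Theorem 1], and is proved in Appendix A.

**Theorem 1.** *Let $N<K$ and $M=N/K$, and let $K$ divide $F$. For every demand vector with $n$ distinct requests, Algorithm 1 and the GBC scheme each serve all users without error at rate $n-n(n+1)/(2K)$. In particular, each achieves the worst-case delivery rate*
$$N-\frac{N(N+1)}{2K}.$$

**Remark 1.** The same argument handles requests for linear combinations of files over any finite field, which is the case $M=N/K$ of [6]. Take as the rows of $W$ a basis chosen among the requests, and label the corresponding users first. Then $U_k$ wants $D_k^{\mathsf T}W$, where $D_k$ is column $k$ of a matrix $D$ whose first $n$ columns form the identity. With $S$ as in step 1, the array $X=W-SD$ has the same zero triangle. User $U_k$ learns $SD_k$ from column $k$, and computes $D_k^{\mathsf T}W=D_k^{\mathsf T}X+(SD_k)^{\mathsf T}D$.

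### C. Comparison with the State-of-the-Art

The table lists what each proof has to verify, and how many received packets its decoder combines to obtain one subfile.

| Proof | Decoding argument | Packets per subfile, at most |
|---|---|---|
| GBC [3] | A chain within a group; two chains and a linking packet between groups | $\lvert G_i\rvert+\lvert G_l\rvert-1$ |
| YMA [5] | MAN decoding for leaders; identity (4), then MAN decoding, for the others | $3$ |
| Algorithm 1 | Two entries carry the same mask | $2$ |

The YMA proof is itself short at this cache size. However, it starts from too many packets, and so must find and verify the dependence (4) among them. The masking proof has no such step. The entries it omits are zero, so there is nothing to reconstruct, and its decoder makes no distinction between leaders and other users. The three messages are linearly equivalent, so the gain lies in the argument and the decoder.

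It is also shown in [3] that (1) is no worse than memory-sharing between the point $(M,R)=(1/K,\,N-N/K)$ of [12] and the MAN point $(tN/K,\,(K-t)/(t+1))$. At $M=N/K$, this memory-sharing has rate
$$f(N,K,t)=\frac{(N-1)(K-t)}{(t+1)(tN-1)}+N^2\left(1-\frac1K\right)\frac{t-1}{tN-1}.$$

**Corollary 1.** *If $K>N\ge3$ and $t\in[1:K]$, the rate in Theorem 1 is at most $f(N,K,t)$. Equality holds exactly when $t=1$ and $K=N+1$.*

Appendix B proves this with one identity, in place of the case analysis in [3, Appendix B].

## IV. Decentralized Coded Caching

We now check that Theorem 1 yields the decentralized result of [3]. The other ingredients of this section are those of [3], [4]. Let $0<M\le N$, and put $p=M/N$, $q=1-p$ and $m=K-N$.

### A. The GBD Scheme

Each user independently stores a uniformly random set of $\lfloor pF\rfloor$ bits of each file. The stored positions are known at delivery. Let $W_{i,V}$ consist of the bits of $W_i$ stored by exactly the users in $V$. By the law of large numbers, with probability tending to one, every $W_{i,V}$ has length $p^{|V|}q^{K-|V|}F+o(F)$. We pad the pieces with equal $|V|$ with zeros to a common length, at a cost of $o(F)$ bits.

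The server runs the cheaper of two procedures. The *coded* procedure has three parts.

**Part 1:** Send $W_{i,\emptyset}$ for each requested file.

**Part 2:** Apply either scheme of Theorem 1 to the array $(W_{i,\{j\}})$, of which $U_k$ knows column $k$.

**Part 3:** For each $T\subseteq[1:K]$ with $|T|\ge3$, send $\bigoplus_{k\in T}W_{d_k,T\setminus\{k\}}$. Each user in $T$ has stored every term except its own, and so recovers that term.

These parts give $U_k$ its missing pieces $W_{d_k,V}$ with $|V|=0$, $|V|=1$ and $|V|\ge2$, respectively.

The *random* procedure sends $F-\lfloor pF\rfloor+r$ independent uniform parity checks of each requested file, where $r=\lceil\sqrt F\rceil$ and the coefficients are agreed in advance. A user fails only if some nonzero vector supported on its $F-\lfloor pF\rfloor$ missing positions satisfies all the checks. By the union bound, this has probability at most $2^{-r}$. The rate is therefore at most $Nq$.

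### B. Delivery Rate Analysis

Packets formed from pieces with $|V|=t$ have normalized length $p^tq^{K-t}$. The coded procedure sends at most $N=K-m$ of them for $t=0$, at most $\sum_{i=1}^N(K-i)=\binom K2-\binom m2$ for $t=1$, and $\binom K{t+1}$ for each $t\ge2$. By the binomial theorem, its rate is at most
$$\frac qp\,(1-q^K)-mq^K-\binom m2pq^{K-1}
=\frac qp-\left[\frac{q^2}{p}+mq+\binom m2p\right]q^{K-1}.$$
Substituting $q=1-p$ turns the bracket into $(m-2)\bigl(1+\tfrac12(m-1)p\bigr)+1/p$. Taking the better of the two procedures proves [3, Theorem 2].

**Theorem 2.** *For $N<K$ and $0<M\le N$, the GBD scheme achieves the rate*
$$\left(1-\frac MN\right)\min\left\{\frac NM-\left[(K-N-2)\left(1+\frac{(K-N-1)M}{2N}\right)+\frac NM\right]\left(1-\frac MN\right)^{K-2},\;N\right\}.$$

## V. Conclusion

When every subfile is cached by exactly one user, the users need to know the database only up to a symmetric mask. The server can spend the $N(N+1)/2$ free entries of the mask on cancelling as many of the $NK$ subfiles, and sending the remaining entries gives the rate of [3]. The GBC packets are parity checks for the space of such masks, which explains why their number does not depend on the sizes of the groups.

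## Appendix A: Proof of Theorem 1

*Decoding.* Let $S$ be any symmetric $n\times n$ array, and let
$$X_{i,j}=W_{i,j}\oplus S_{i,d_j},\qquad i\in[1:n],\ j\in[1:K].\tag{5}$$
For all $k,j\in[1:K]$, the entries $X_{d_k,j}$ and $X_{d_j,k}$ carry the same mask $S_{d_k,d_j}=S_{d_j,d_k}$. Hence
$$W_{d_k,j}=X_{d_k,j}\oplus X_{d_j,k}\oplus W_{d_j,k}.\tag{6}$$
The last term is in $Z_k$, so $U_k$ recovers its whole file from $X$.

*Rate.* Take $S$ as in Algorithm 1. For $j\le i\le n$ we have $d_j=j$, so $X_{i,j}=W_{i,j}\oplus S_{i,j}=0$. The broadcast therefore conveys all of $X$. It consists of
$$\sum_{i=1}^n(K-i)\;\le\;\sum_{i=1}^N(K-i)=NK-\frac{N(N+1)}2$$
packets of $F/K$ bits. This proves the theorem for Algorithm 1, and with it the achievability of (1).

*The GBC packets.* Their number is $n(K-n)+\binom n2=\sum_{i=1}^n(K-i)$, as before. On receiving them, a user picks any array $X$ that would produce the same packets as $W$. By linearity, all the packets of $X\oplus W$ are zero. The packets (a) then say that each row of $X\oplus W$ is constant on each group, so its $(i,j)$ entry has the form $S_{i,d_j}$. The packets (b) say that $S$ is symmetric. Thus (5) holds, and the user decodes by (6). ∎

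## Appendix B: Proof of Corollary 1

Clearing denominators and completing the square in $K$ gives
$$f(N,K,t)-N+\frac{N(N+1)}{2K}
=\frac{(N-1)\left[\bigl(2K-N-(N+1)t\bigr)^2+(N^2-2N-1)(t^2-1)-1\right]}{4K(t+1)(tN-1)}.$$
For $t\ge2$ the bracket is positive, since $N^2-2N-1\ge2$. For $t=1$ it equals $(2K-2N-1)^2-1$, which is zero for $K=N+1$ and positive for larger $K$. ∎
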